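# A short proof of the Gaussian density bounds for the nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two-sided Gaussian density estimates of E. Nualart and Quer-Sardanyons for the stochastic heat equation with multiplicative, spatially homogeneous noise. The Gaussian $L^1$ Poincaré inequality bounds the density of a scalar Wiener functional from below by a power of its tail probability. For the heat equation, the tails follow from an exponential martingale. No time partition, conditional Malliavin calculus or stochastic Taylor expansion is needed. The proof also applies to the wave equation in dimensions $d\le3$.

## 1. Introduction

Fix $T>0$ and a Gaussian noise $W$ on $[0,T]\times\mathbb R^d$ that is white in time. Its spatial covariance is a nonzero, nonnegative, nonnegative definite tempered measure $\Lambda$, with spectral measure $\mu$. Thus $W$ is an isonormal process on $H=L^2([0,T];\mathcal H)$, where $\mathcal H$ is the completion of the Schwartz space for
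$$|\phi|_{\mathcal H}^2=\iint\phi(y)\phi(y-h)\,dy\,\Lambda(dh)=\int|\hat\phi|^2\,d\mu .$$
Assume Dalang's condition
$$\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty. \tag{D}$$

Let $\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Let $u_0$ be bounded and measurable, and put $F_0=F_0(t,x)=(\Gamma(t)*u_0)(x)$. The mild solution of $\partial_tu-\Delta u=b(u)+\sigma(u)\dot W$ satisfies
$$u(t,x)=F_0+\int_0^t\!\!\int\Gamma(t-s,x-y)\big[\sigma(u(s,y))\,W(ds,dy)+b(u(s,y))\,dy\,ds\big].$$
Set
$$J(s)=|\Gamma(s)|_{\mathcal H}^2=\int e^{-8\pi^2s|\xi|^2}\mu(d\xi),\qquad \Phi(t)=\int_0^tJ(s)\,ds .$$
Condition (D) says that $\Phi(T)<\infty$. Since $J$ is positive and nonincreasing, for $0<s,t\le T$ we have
$$1\le \frac{J(s)}{J(T)},\qquad t^2\le \frac{T}{J(T)}\,\Phi(t). \tag{1}$$

**Theorem 1.** *Assume (D). Let $\sigma,b$ be smooth and bounded, with bounded derivatives of all orders, and suppose $|\sigma|\ge\sigma_0>0$. Then for every $(t,x)\in(0,T]\times\mathbb R^d$, the variable $u(t,x)$ has a $C^\infty$ density $p_{t,x}$, and for all $y\in\mathbb R$,*
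$$\frac1{C\sqrt{\Phi(t)}}\exp\Big(-\frac{C|y-F_0|^2}{\Phi(t)}\Big)\le p_{t,x}(y)\le\frac C{\sqrt{\Phi(t)}}\exp\Big(-\frac{|y-F_0|^2}{C\,\Phi(t)}\Big).$$
*For the given noise, $C$ depends only on $T$, $\sigma$ and $b$.*

This is Theorem 1.1 of [13], with a sharper upper bound. The upper bound there has $(|y-F_0|-c_3T)^2$ in the exponent. That expression must be read as the square of the positive part, since otherwise the two bounds contradict each other at $y=F_0$ as $t\to0$. Theorem 1 implies the positive-part bound for every $c_3\ge0$. By (1), it also implies the bound with $(|y-F_0|-c_3t)^2$.

### Previous work

Smoothness of the density was proved in [8, 11]. The upper bound in [13] comes from the usual integration-by-parts formula, and was extended to other equations in [15].

The difficult part is the lower bound. Kohatsu-Higa [7] proved it for space-time white noise on an interval, using his theory of uniformly elliptic random variables. The proof in [13] extends that theory to homogeneous noise and then verifies its hypotheses. It requires:

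- conditional nondegeneracy on every interval of a fine time partition;
- stochastic Taylor expansions of arbitrary order, with conditional Sobolev estimates for every term;
- the chaining of conditional densities in [7].

We know of no other proof of this lower bound. The density formula of Nourdin and Viens [9] handles additive noise [12]. The Gaussian bounds derived from it, and from its variant in [6], assume almost sure bounds on expressions involving Malliavin derivatives, which are not available here.

### What is new

We replace all three steps above by Lemmas 2 and 3, which together take about a page. The only estimates on Malliavin derivatives that remain are the unconditional ones already needed for smoothness and the upper bound. They are of a known type [8, 11, 15], and we prove them in Section 4. No result of [7] or [13] is used.

The proof does not depend on parabolicity. Section 6 obtains the lower bound for the wave equation, which was left open in [13, 15].

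The ingredients are classical. Inequality (2) and its proof are due to Maurey and Pisier [14]. Combining isoperimetry, Cauchy–Schwarz and integration by parts on level sets is the method of Maz'ya and Talenti for elliptic equations; see [16], and [2] for the Gaussian setting. Lemma 3 uses the Paley–Zygmund argument. The lower bound in Lemma 2 quantifies the known positivity of a scalar density in the interior of its support; see [10, §2.1] and the related results in [1, 5]. Our contribution is to show that these tools suffice for Theorem 1.

### Notation and standard facts

We write $|\cdot|$ for Hilbert norms and $\|\cdot\|_p$ for $L^p(\Omega)$ norms. The Malliavin derivative is $D$, its adjoint is $\delta$, and $\|G\|_{k,p}^p=\sum_{j=0}^k E|D^jG|^p$ is the norm of $\mathbb D^{k,p}$. Throughout, $p\ge2$ and $V$ is a separable Hilbert space. Adapted fields are taken in their predictable versions.

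Besides the chain rule, we use the following standard facts. See [3, 4] for (a) and the stochastic integral, and [10, §§1.2, 1.3, 1.5, 2.1] for the Malliavin calculus.

**(a)** The mild solution exists, is unique, and is the $L^2$ limit of its Picard iterates.

**(b)** A predictable $v\in L^p(\Omega;H\otimes V)$ satisfies Burkholder's inequality $\|\int v\,dW\|_p\le C_p\|v\|_p$. If also $v\in\mathbb D^{1,2}$, then $D\int v\,dW=v+\int Dv\,dW$. The derivative of a variable measurable at time $a$ vanishes on $(a,T]$.

**(c)** For $v\in\mathbb D^{1,2}(H)$ and $G\in\mathbb D^{1,2}$, we have $E\langle DG,v\rangle=E[G\,\delta v]$ and $\|\delta v\|_2\le\|v\|_{1,2}$.

**(d)** Closed balls of $\mathbb D^{k,p}$ are closed under $L^2$ convergence.

**(e)** If $G\in\mathbb D^{k,p}$ and $|DG|^{-1}\in L^p$ for all $k,p$, then $G$ has a $C^\infty$ density.

## 2. The density is controlled by the tails

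The Gaussian $L^1$ Poincaré inequality states that
$$E|G-EG|\le\sqrt{\pi/2}\;E|DG|,\qquad G\in\mathbb D^{1,2}. \tag{2}$$

We recall the proof. By density, we may take $G=f(Z)$, where $Z$ is a standard Gaussian vector and $f$ is smooth with bounded gradient. Let $Z'$ be an independent copy of $Z$, and put $Z_\theta=Z\sin\theta+Z'\cos\theta$. For each $\theta$, the vectors $Z_\theta$ and $\partial_\theta Z_\theta$ are independent standard Gaussians. Hence
$$E|G-EG|\le E|f(Z)-f(Z')|\le\int_0^{\pi/2}E|\nabla f(Z_\theta)\cdot\partial_\theta Z_\theta|\,d\theta=\frac\pi2\sqrt{\frac2\pi}\,E|\nabla f(Z)|.$$

**Lemma 2.** *Let $F\in\mathbb D^{2,2}$ have a continuous density $q$, and put $\tau(z)=P(F\le z)\,P(F>z)$. Then for all $z\in\mathbb R$,*
$$q(z)\ge\frac{8}{\pi}\,\frac{\tau(z)^{3/2}}{\|F\|_{2,2}} .$$
*If moreover $|DF|>0$ almost surely and $DF/|DF|^2\in\mathbb D^{1,2}(H)$, then*
$$q(z)\le\big\|DF/|DF|^2\big\|_{1,2}\;\tau(z)^{1/2}.$$

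*Proof.* Let $\varphi_n$ be a smooth probability density supported in $[z-\frac1n,z+\frac1n]$, and put $G_n=\int_{-\infty}^F\varphi_n(r)\,dr$. Then $DG_n=\varphi_n(F)DF$, and $G_n\to\mathbf 1_{\{F>z\}}$ boundedly and almost surely. Therefore
$$E\varphi_n(F)\to q(z),\qquad E|G_n-EG_n|\to2\tau(z),\qquad\operatorname{Var}G_n\to\tau(z).$$
By (c), every $v\in\mathbb D^{1,2}(H)$ satisfies
$$E\big[\varphi_n(F)\langle DF,v\rangle\big]=E\big[(G_n-EG_n)\,\delta v\big]\le(\operatorname{Var}G_n)^{1/2}\,\|v\|_{1,2}. \tag{3}$$
Taking $v=DF/|DF|^2$ and letting $n\to\infty$ gives the upper bound.

For the lower bound, apply (2), then Cauchy–Schwarz, then (3) with $v=DF$:
$$\begin{aligned}
\tfrac2\pi\big(E|G_n-EG_n|\big)^2&\le\big(E[\varphi_n(F)|DF|]\big)^2\\
&\le E\varphi_n(F)\cdot E\big[\varphi_n(F)|DF|^2\big]\\
&\le E\varphi_n(F)\cdot(\operatorname{Var}G_n)^{1/2}\,\|F\|_{2,2}.
\end{aligned}$$
In the limit, $\frac8\pi\tau(z)^2\le q(z)\,\tau(z)^{1/2}\|F\|_{2,2}$. ∎

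## 3. The tails are Gaussian

**Lemma 3.** *Let $F=M_t+B$, where $M$ is a continuous martingale with $M_0=0$. Suppose that almost surely*
$$0<\sigma_0^2\le\langle M\rangle_t\le\sigma_1^2,\qquad|B|\le\beta,$$
*for positive constants $\sigma_0,\sigma_1$ and a constant $\beta\ge 0$. Then there is $C=C(\sigma_0,\sigma_1,\beta)$ such that*
$$e^{-C(1+z^2)}\le\tau(z)\le Ce^{-z^2/C},\qquad z\in\mathbb R .$$

*Proof.* Since $\langle M\rangle_t$ is bounded, $E\exp(\lambda M_t-\frac12\lambda^2\langle M\rangle_t)=1$. So for $\lambda\ge0$,
$$e^{\lambda^2\sigma_0^2/2-\lambda\beta}\le Ee^{\lambda F}\le e^{\lambda^2\sigma_1^2/2+\lambda\beta}. \tag{4}$$
Let $z\ge0$. Markov's inequality with $\lambda=z/\sigma_1^2$ gives
$$P(F\ge z)\le e^{(\beta z-z^2/2)/\sigma_1^2}\le e^{(\beta^2-z^2/4)/\sigma_1^2}.$$

Now take $\lambda=2(z+\beta+\sigma_0)/\sigma_0^2$. By (4),
$$Ee^{\lambda F}\ge e^{\lambda(z+\sigma_0)}\ge e^{\lambda z+2}\ge e^{\lambda z}+1 .$$
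Hence $E[e^{\lambda F}\mathbf 1_{\{F>z\}}]\ge1$. Cauchy–Schwarz and (4) then give
$$P(F>z)\ge\big(Ee^{2\lambda F}\big)^{-1}\ge e^{-2\lambda^2\sigma_1^2-2\lambda\beta}\ge e^{-C(1+z^2)}.$$

Both estimates also hold for $-F$. The lemma follows because, for every real $z$,
$$P(F>|z|)\,P(F<-|z|)\le\tau(z)\le P(|F|\ge|z|).\qquad∎$$

## 4. Two estimates for the solution

Since $\sigma$ has constant sign, we may assume $\sigma_0\le\sigma\le\sigma_1:=\|\sigma\|_\infty$, replacing $(\sigma,W)$ by $(-\sigma,-W)$ if necessary. Constants may now depend on $T,\sigma,b$, the noise and the indices $k,p$. They never depend on $t$, $x$ or $u_0$.

For a predictable $V$-valued field $X$, define
$$\begin{aligned}
K_0X(t,x)&=\big[(s,y)\mapsto\mathbf 1_{\{s<t\}}\Gamma(t-s,x-y)X(s,y)\big]\in H\otimes V,\\
K_1X(t,x)&=\int_0^t\!\!\int\Gamma(t-s,x-y)X(s,y)\,W(ds,dy),\\
K_2X(t,x)&=\int_0^t\!\!\int\Gamma(t-s,x-y)X(s,y)\,dy\,ds .
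\end{aligned}$$
The equation becomes $u=F_0+K_1\sigma(u)+K_2b(u)$. By the definition of the norm of $H$,
$$|K_0X(t,x)|^2=\int_0^t\!\!\iint\langle X(s,y),X(s,y-h)\rangle\,\nu_s(dy,dh)\,ds, \tag{5}$$
where
$$\nu_s(dy,dh)=\Gamma(t-s,x-y)\,\Gamma(t-s,x-y+h)\,dy\,\Lambda(dh)$$
is a nonnegative measure of mass $J(t-s)$. In particular, for $0\le a\le t$,
$$\sigma_0^2\,\Phi(t-a)\le\big|K_0\big(\mathbf 1_{[a,T]}\sigma(u)\big)(t,x)\big|^2\le\sigma_1^2\,\Phi(t-a). \tag{6}$$

Put $[X]_{k,p}(t)=\sup_{s\le t,\,y\in\mathbb R^d}\|X(s,y)\|_{k,p}$. Whenever this is finite, we have
$$[K_iX]_{k,p}(t)^2\le C\int_0^tJ(s)\,[X]_{k,p}(t-s)^2\,ds,\qquad i=0,1,2. \tag{7}$$

To prove (7), note that its right side is nondecreasing in $t$. It therefore suffices to bound $\|K_iX(t,x)\|_{k,p}^2$. Take first $k=0$.

- For $K_0$, apply Minkowski's inequality in $L^{p/2}$ to (5), followed by Cauchy–Schwarz.
- For $K_1$, use Burkholder's inequality and the bound for $K_0$.
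- For $K_2$, use $\int\Gamma(s,y)\,dy=1$, Cauchy–Schwarz in time, and (1).

The general case follows by induction on $k$, for all $V$ at once. Indeed, up to the order of tensor factors,
$$DK_0X=K_0DX,\qquad DK_1X=K_0X+K_1DX,\qquad DK_2X=K_2DX. \tag{8}$$
The middle identity comes from (b). The other two hold because $D$ commutes with integration against finite deterministic measures; for $K_0$, first pair with a test function in $H$.

**Lemma 4.** *For all $k$ and $p$, we have $\|u(t,x)-F_0\|_{k,p}\le C\,\Phi(t)^{1/2}$.*

*Proof.* The Picard iterates for $u-F_0$ are
$$w_0=0,\qquad w_{n+1}=K_1\sigma(F_0+w_n)+K_2b(F_0+w_n).$$
By (a) and (d), it suffices to prove $[w_n]_{k,p}(t)^2\le C\Phi(t)$ uniformly in $n$. We use induction on $k$, for all $p$ at once. For $k=0$ the bound follows from (7), since $\sigma$ and $b$ are bounded.

Let $k\ge1$, $f\in\{\sigma,b\}$ and $c\in\mathbb R$. Expand $D^jf(c+G)$, for $1\le j\le k$, by the chain rule. Apart from $f'(c+G)D^kG$, each term is a bounded factor times a product of at most $k$ derivatives of $G$ of order less than $k$. Hölder's inequality gives
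$$\|f(c+G)\|_{k,p}\le C\big(1+\|G\|_{k-1,kp}^k+\|G\|_{k,p}\big).$$
By (7) and the induction hypothesis, $A_n(t)=[w_n]_{k,p}(t)^2$ therefore satisfies
$$A_{n+1}(t)\le C\int_0^tJ(s)\big(1+A_n(t-s)\big)\,ds,\qquad A_0=0. \tag{9}$$
Choose $\lambda>0$ such that $2C\int_0^TJ(s)e^{-\lambda s}ds\le1$. Then (9) gives $A_n(t)\le e^{\lambda t}$ by induction on $n$. Substituting this back into (9) gives $A_{n+1}(t)\le C(1+e^{\lambda T})\Phi(t)$. ∎

Fix $(t,x)$ with $t>0$, and normalize:
$$F=\frac{u(t,x)-F_0}{\sqrt{\Phi(t)}} .$$

**Lemma 5.** *For all $p$, we have $E|DF|^{-p}\le C$.*

*Proof.* Let $0<\varepsilon\le t$ and $a=t-\varepsilon$. Let $Y(s,y)=\mathbf 1_{[a,T]}Du(s,y)$, where the indicator acts on the time variable of $H$. Then $|Y|\le|Du|$, and $Y(s,y)=0$ for $s\le a$ by (b). By (8),
$$Y=K_0\big(\mathbf 1_{[a,T]}\sigma(u)\big)+R,\qquad R=K_1\big(\sigma'(u)Y\big)+K_2\big(b'(u)Y\big).$$
Write $[\,\cdot\,]$ for $[\,\cdot\,]_{0,p}(t)$. Since $Y$ vanishes up to time $a$, inequalities (7) and (6) give
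$$[R]\le C\,\Phi(\varepsilon)^{1/2}[Y],\qquad[Y]\le\sigma_1\Phi(\varepsilon)^{1/2}+[R].$$
Lemma 4 gives $[Y]\le C$. The two inequalities improve this to $[Y]\le C\Phi(\varepsilon)^{1/2}$, and the first then yields
$$[R]\le C\,\Phi(\varepsilon),$$
with $C$ independent of $\varepsilon$.

Given $r\in(0,1]$, use the continuity of $\Phi$ to choose $\varepsilon$ with $\Phi(\varepsilon)=r^2\Phi(t)$. By (6),
$$|DF|\ge\sigma_0r-\frac{|R(t,x)|}{\sqrt{\Phi(t)}},\qquad\text{where}\qquad\Big\|\frac{R(t,x)}{\sqrt{\Phi(t)}}\Big\|_p\le Cr^2\sqrt{\Phi(T)} .$$
Markov's inequality gives $P(|DF|<\sigma_0r/2)\le Cr^p$ for all $r\in(0,1]$. Since $p$ is arbitrary, every negative moment of $|DF|$ is bounded uniformly in $(t,x)$. ∎

## 5. Proof of Theorem 1

By Lemmas 4 and 5 and fact (e), $F$ has a $C^\infty$ density $q$. Also $\|F\|_{2,4}\le C$.

The field $v=DF/|DF|^2$ satisfies
$$|v|=|DF|^{-1},\qquad|Dv|\le3\,|D^2F|\,|DF|^{-2}.$$
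To justify the differentiation, apply the chain rule to $DF/(|DF|^2+\eta)$ and let $\eta\downarrow0$. Cauchy–Schwarz and Lemmas 4 and 5 now give $\|v\|_{1,2}\le C$. By Lemma 2,
$$C^{-1}\tau(z)^{3/2}\le q(z)\le C\,\tau(z)^{1/2}. \tag{10}$$

Next write $F=M_t+B$, where
$$M_s=\frac1{\sqrt{\Phi(t)}}\int_0^s\!\!\int\Gamma(t-r,x-y)\,\sigma(u(r,y))\,W(dr,dy),\qquad B=\frac{K_2b(u)(t,x)}{\sqrt{\Phi(t)}} .$$
Since $t$ is fixed, $(M_s)_{s\le t}$ is a continuous martingale. By (6) with $a=0$, we have $\sigma_0^2\le\langle M\rangle_t\le\sigma_1^2$. By (1),
$$|B|\le\frac{\|b\|_\infty\,t}{\sqrt{\Phi(t)}}\le\|b\|_\infty\sqrt{T/J(T)} .$$
So Lemma 3 applies, with constants independent of $(t,x)$. Combined with (10), it gives
$$C^{-1}e^{-Cz^2}\le q(z)\le Ce^{-z^2/C},\qquad z\in\mathbb R .$$
Finally, $p_{t,x}(y)=\Phi(t)^{-1/2}\,q\big((y-F_0)/\sqrt{\Phi(t)}\big)$. ∎

## 6. The wave equation

Let $d\le3$, and let $\Gamma(s)$ now be the fundamental solution of $\partial_t^2-\Delta$. It is a nonnegative measure of mass $s$, with Fourier transform $\sin(2\pi s|\xi|)/(2\pi|\xi|)$. Put $J(s)=|\Gamma(s)|^2_{\mathcal H}$ and $\Phi(t)=\int_0^tJ(s)\,ds$ as before.

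Assume that the contribution $F_0(t,x)$ of the initial data is bounded and continuous. Under (D), we again have $\Phi(T)<\infty$, and (a) holds [4, Theorem 4.3].

**Corollary 6.** *Under the same assumptions on $\mu$, $\sigma$ and $b$, the conclusion of Theorem 1 holds for the mild solution of $\partial_t^2u-\Delta u=b(u)+\sigma(u)\dot W$.*

*Proof.* Only (1) and (5) need attention.

Inequality (1) served to control the drift, in the bounds for $K_2$ and $B$, and to ensure $\Phi(t)>0$. Since $\Gamma(s)$ now has mass $s$, it suffices instead to have $s^2\le CJ(s)$ on $(0,T]$. Indeed, Cauchy–Schwarz then gives, for every measurable $f\ge0$,
$$\Big(\int_0^ts f(s)\,ds\Big)^2\le CT\int_0^tJ(s)f(s)^2\,ds,$$
and both drift bounds follow.

To prove $s^2\le CJ(s)$, let $g_\eta$ be the heat kernel at time $\eta$. Since $\Lambda$ is nonnegative and nonzero,
$$\int e^{-4\pi^2\eta|\xi|^2}\mu(d\xi)=\int g_\eta\,d\Lambda\ge c\,\eta^{-d/2},\qquad\eta\ge1 .$$
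If $\mu$ vanished near the origin, the left side would decay exponentially in $\eta$. Hence $U=\{|\xi|\le1/(2\pi T)\}$ has positive $\mu$-measure. As $\sin\theta\ge\theta/2$ on $[0,1]$, we obtain $J(s)\ge s^2\mu(U)/4$.

For $d\le2$, the kernel is a function and (5) is unchanged. For $d=3$, the norm of $K_0X(t,x)$ is the $L^2(ds\,d\mu)$ norm of its spatial Fourier transform [11, Proposition 3.3]. Insert the factor $e^{-4\pi^2\eta|\xi|^2}$ in that integral. By monotone convergence, $|K_0X(t,x)|^2$ is the increasing limit, as $\eta\downarrow0$, of
$$\int_0^t\!\!\iint\langle X(s,y),X(s,y')\rangle\,(\Lambda*g_\eta)(y-y')\,\Gamma(t-s,x-dy)\,\Gamma(t-s,x-dy')\,ds .$$
The inner measures are nonnegative, and their masses increase to $J(t-s)$. Thus (6) and (7) follow as before, by passing to the limit. The rest of the proof is unchanged. ∎
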